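\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\aut}{\operatorname{aut}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\rr}{\mathfrak r}
\newcommand{\p}{\partial}

\begin{document}

\title[Models with nonlinear CR automorphisms]
{A short proof of the classification of models with nonlinear CR automorphisms in $\C^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kol\'a\v r and Meylan showed that only two families of holomorphically
nondegenerate models of finite Catlin multitype in $\C^3$ have a nonrigid
infinitesimal CR automorphism of weight strictly between zero and one.
We give a short, self-contained proof of this theorem. The main step is to
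differentiate the tangency equation along one commutator, after which its
terms are separated by their weights. As an application, we recover their gap
theorem for the dimension of the symmetry algebra.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify the classification, due to
Kol\'a\v r and Meylan \cite{KM2}, of polynomial models in $\C^3$ with nonlinear
symmetries. At Levi degenerate points these models take over the role that
hyperquadrics play in Chern--Moser theory \cite{CM}, \cite{KMZ}.

Consider a holomorphically nondegenerate model of finite Catlin multitype,
\begin{equation}\label{model}
M_H=\{\Im w=P(z,\bar z)\},\qquad (z,w)\in\C^2\times\C .
\end{equation}
The real polynomial $P$ has no pluriharmonic terms and is homogeneous of weight
one for the multitype weights $\mu_1\ge\mu_2$. The Lie algebra
$\g=\aut(M_H,0)$ of infinitesimal CR automorphisms is graded by weight. A vector
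field is \emph{rigid} if it commutes with $W=\p_w$. Write
$$\bigoplus_{0<\nu<1}\g_\nu=\g_c\oplus\g_n,$$
where $\g_c$ consists of the rigid fields and $\g_n$ is a graded complement.

By \cite{KMZ}, the part of $\g$ of positive weight is
$\g_c\oplus\g_n\oplus\g_1$. The models with $\g_c\neq0$ were described in
\cite{KM1}, and those with $\g_1\ne0$ in \cite{KMZ}. The main theorem of
\cite{KM2} completes the classification by treating $\g_n$. We state first its
homogeneous case.

\begin{Thm}[{\cite[Theorem 1.1]{KM2}}]\label{hom}
Suppose that $P$ is homogeneous of degree $d>2$ and $\g_{1-1/d}\neq0$. Then
$M_H$ is biholomorphic to $\Im w=\Re z_1\bar z_2^{\,d-1}$.
\end{Thm}

For general weights a second family appears.

\begin{Thm}[{\cite[Theorem 1.2]{KM2}}]\label{main}
If the model \eqref{model} has $\g_n\ne0$, then for some integer $l\geq1$ a
weighted homogeneous polynomial change of coordinates takes it to
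\begin{equation}\label{A}
\Im w=\Re z_1\bar z_2^{\,l}
\end{equation}
or to
\begin{equation}\label{B}
\Im w=|z_1|^2\pm|z_2|^{2l}.
\end{equation}
\end{Thm}

Let $Y\in\g_n$ and $X=[W,Y]$. The proof in \cite{KM2} straightens $X$ to
$i\p_{z_1}$ and expands $P$ in powers of $\Re z_1$. Four lemmas then bound the
degree of this expansion by two, determine the quadratic coefficient, and solve
the tangency equation in degrees one and two. Each distinguishes cases according
to the degree of $Y$ in $z_1$. In their later work in $\C^N$ \cite{KM3}, the same
authors obtain the degree bound from the bracket $[[Y,X],Y]$ and the structure
theorem of \cite{KMZ}, and then continue by comparing coefficients.

The proof given here uses neither this expansion nor the structure theorem. For
the defining function $\rho=w-\bar w-2iP$, the tangency equation is
$$(Y+\bar Y)\rho=\rho\,X\rho .$$
We apply to it the \emph{conjugate} of $R=[X,Y]$. If $X$ has weight $-\mu_2$, the
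resulting terms are separated by their weights in $(z,w)$, and one reads off
that $XP$ is antiholomorphic. This argument works in every dimension, and its
version in $\C^2$ handles the other weights of $X$. Once $XP$ is antiholomorphic,
only a polynomial in one complex variable remains to be determined.

Several ingredients come from the earlier papers. The bracket $[X,Y]$ is used in
\cite{KM3}, and the decomposition by holomorphic weight in \cite{KM1}. The degree
count and the positivity argument in Lemma \ref{nonzero} are adapted from
\cite[Section 3]{KM2}. Lemmas \ref{regular} and \ref{split} are variants of facts
about shifts in \cite{KMZ} and \cite[Section 5]{KM2}. We prove all of these in
the form needed.

As an application we recover the gap theorem.

\begin{Thm}[{\cite[Theorem 1.10]{KM2}}]\label{gap}
For models \eqref{model} that are Levi degenerate at $0$, the set of values of
$\dim\g$ is $\{2,3,4,5,6,7,9,10\}$. Up to equivalence, the value $10$ is taken
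exactly by \eqref{A} and the value $9$ exactly by \eqref{B}, with $l\ge2$.
\end{Thm}

Section 2 fixes notation and proves two elementary lemmas. Section 3 shows that
$XP$ is antiholomorphic, and Section 4 deduces Theorems \ref{hom} and \ref{main}.
Section 5, which is not needed for these, proves Theorem \ref{gap}.

\section{Preliminaries}

Give $w,\bar w$ weight $1$ and $z_j,\bar z_j$ weight $\mu_j$. The multitype
weights \cite{C}, \cite{Ko} are the lexicographically smallest pair
$\frac12\ge\mu_1\ge\mu_2$ for which the hypersurface can be written as
$\Im w=P+(\text{terms of weight}>1)$, with $P\ne0$ of weight one and free of
pluriharmonic terms. Finite multitype means $\mu_2>0$. We use minimality only
through the following consequence, where $P^0=P|_{z_2=\bar z_2=0}$:
\begin{equation}\label{multi}
\mu_1=1/m\ \text{ for an integer } m\geq 2,\qquad
P^0\ne0\ \text{ if }\mu_1>\mu_2 .
\end{equation}
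To see this, let $m$ be the Bloom--Graham type at $0$. The pair $(1/m,1/m)$
competes in the definition, so $\mu_1\le1/m$. The defining equation contains a
monomial in $z,\bar z$ of degree at most $m$. Its weight is at least one, so all
its variables have weight $1/m$ and it belongs to $P$.

The notation that follows applies equally to weighted homogeneous models in
$\C^{n+1}$; we need $n=1$ and $n=2$. Put
$$\rho=w-\bar w-2iP .$$
The \emph{holomorphic weight} of a monomial is the weight of its factor in
$(z,w)$, and $F_p$ denotes the part of a polynomial $F$ of holomorphic weight $p$.
Thus $\rho_0=-\bar w$, $\rho_1=w$, and $\rho_p=-2iP_p$ for $0<p<1$. If $F$ is real
and homogeneous of weight $\kappa$, then $\overline{F_p}=F_{\kappa-p}$.

A holomorphic vector field $Z$ of weight $\nu$ raises holomorphic weights by $\nu$
and kills antiholomorphic polynomials. Its conjugate $\bar Z$ preserves
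holomorphic weights, kills holomorphic polynomials, and commutes with all
holomorphic fields. We have $Z\in\g$ if and only if $(Z+\bar Z)\rho$ vanishes on
$M_H$. Holomorphic nondegeneracy means that $Z\rho$ vanishes on $M_H$ only for
$Z=0$.

If $Z\in\g$ is rigid, then $(Z+\bar Z)\rho$ depends only on $z,\bar z$, so it
vanishes identically. Since $\bar\rho=-\rho$, we get
\begin{equation}\label{rigid}
Z\rho=-\bar Z\rho\ \text{ is real and nonzero, for every rigid }
Z\in\g\setminus\{0\}.
\end{equation}
In particular $2\Re ZP=\Im Zw$ is pluriharmonic.

The next two lemmas concern $n=2$.

\begin{Lem}\label{regular}
If $\mu_1>\mu_2$, $k\ge1$ and $c\ne0$, then $\Re(cz_2^kP_{z_1})$ is not
pluriharmonic.
\end{Lem}

\begin{proof}
Its terms of degree $k$ in $z_2$ and degree $0$ in $\bar z_2$ add up to
$\frac c2z_2^kP^0_{z_1}$. This is nonzero and divisible by $z_2\bar z_1$.
\end{proof}

\begin{Lem}\label{split}
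Let $A$ be a holomorphic field on $\C^2$ of weight $-\mu<0$ such that $AP$ is
nonzero and antiholomorphic. There are weighted homogeneous coordinates $(s,t)$
in which $A=c\,\p_s$ and one of the following holds:
\begin{enumerate}
\item[(a)] $P=\pm|s|^2+Q(t,\bar t)$;
\item[(b)] $P=\Re s\bar t^{\,l}+Q(t,\bar t)$, and both $s$ and $t$ have weight $\mu$.
\end{enumerate}
\end{Lem}

\begin{proof}
Since $AP$ has holomorphic weight zero, $A(0)\neq0$. So one of the coordinates,
call it $s$, has $As=c\in\C\setminus\{0\}$. For the other coordinate $t$, the
weight of $At$ is less than that of $t$, so $At$ is a monomial in $s$. Subtracting
a monomial in $s$ from $t$, we get $At=0$. Now $P_s$ is antiholomorphic and $P$ is
real, so
$$P=\varepsilon|s|^2+\Re(\beta s\bar t^{\,l})+Q(t,\bar t),\qquad
(\varepsilon,\beta)\ne(0,0).$$
If $\varepsilon\neq0$, complete the square and rescale $s$ to get (a). If
$\varepsilon=0$, rescale $s$ so that $\beta=1$. As $P$ vanishes on $t=0$,
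\eqref{multi} shows that $t$ has the maximal weight $1/m$. The weight $1-l/m$ of
$s$ is a positive multiple of $1/m$, so it also equals $1/m$.
\end{proof}

\section{Computing $\g_n$}

Fix a nonrigid $Y\in\g$ of weight $\nu\in(0,1)$, and set
$$\mu=1-\nu,\qquad X=[W,Y]\neq0,\qquad R=[X,Y].$$
The field $X\in\g$ has weight $-\mu$. It is rigid because its coefficients have
weight less than one. The field $R\in\g$ has weight $\nu-\mu$, and it is rigid
because $[W,R]=[X,X]=0$.

The field $Y-wX$ is rigid as well, and $\bar X\rho=-X\rho$. Hence
$(Y+\bar Y)\rho$ differs from $(w-\bar w)X\rho$, and so from $\rho\,X\rho$, by a
polynomial in $z,\bar z$. The latter difference vanishes on $M_H$, so it is zero:
\begin{equation}\label{basic}
(Y+\bar Y)\rho=\rho\,X\rho .
\end{equation}

Since $X$ lowers weights, for each polynomial $F\neq0$ there is a largest $k$ with
$X^kF\ne0$. Denote it by $\deg_XF$. The Leibniz rule gives the standard identity
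\begin{equation}\label{deg}
\deg_X(FG)=\deg_XF+\deg_XG .
\end{equation}

The first two lemmas hold for any $n$.

\begin{Lem}\label{nonzero}
$R\neq0$.
\end{Lem}

\begin{proof}
Suppose $R=0$. Then $Y+\bar Y$ commutes with $X$, so it does not increase
$\deg_X$. For $k=\deg_X\rho\ge1$, \eqref{basic} and \eqref{deg} give $2k-1\le k$.
Thus $X^2\rho=0$. Applying $X$ to \eqref{basic}, we obtain
$$(Y+\bar Y)S=S^2,\qquad\text{where } S=X\rho .$$
Here $S$ is real, nonzero and of weight $\nu$. Take the parts of holomorphic
weight $\nu$. On the left we get $YS_0+\bar YS_\nu=0$, because $S_0$ is
antiholomorphic and $S_\nu$ is holomorphic. On the right we get
$\sum_p|S_p|^2\ne0$, a contradiction.
\end{proof}

The following lemma is the main step.

\begin{Lem}\label{key}
If $\mu\le\mu_j$ for all $j$, then $XP$ is antiholomorphic.
\end{Lem}

\begin{proof}
Every monomial of $P$ contains some $z_j$ and some $\bar z_k$, so $P_p=0$ unless
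$\mu\le p\le\nu$. Let $N=R\rho=-\bar R\rho$. By Lemma \ref{nonzero} and
\eqref{rigid}, $N$ is real and nonzero, and its weight is $1+\nu-\mu=2\nu$. Since
$R\rho_0=0$, its holomorphic weights are at least $\mu+(\nu-\mu)=\nu$. By reality
they are also at most $\nu$. Hence $N=N_\nu$.

Apply $\bar R$ to \eqref{basic}. It commutes with $X$ and $Y$, so
\begin{equation}\label{sep}
X(\rho N)=YN-\bar R\bar Y\rho .
\end{equation}
The term $YN$ has holomorphic weight $2\nu$. The term $\bar R\bar Y\rho$ has
holomorphic weights at most $\nu$, because $\bar Y\rho_1=0$. For $\mu<p<1$ the
number $p+\nu-\mu$ lies strictly between $\nu$ and $2\nu$, so the part of
\eqref{sep} of this holomorphic weight reads
$$X(\rho_pN)=0 .$$
By \eqref{deg}, $XP_p=0$ for all $p>\mu$. Thus $XP=XP_\mu$, which has holomorphic
weight zero.
\end{proof}

\begin{Lem}\label{all}
For the model \eqref{model} in $\C^3$, the polynomial $XP$ is always
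antiholomorphic.
\end{Lem}

\begin{proof}
By Lemma \ref{key} we may assume that $\mu>\mu_2$, and also that $XP\ne0$. The
weights then force $Xz_2=0$ and $Xz_1=cz_2^k$ with $c\ne0$, and
$\mu_1\ge\mu>\mu_2$. Lemma \ref{regular} gives $k=0$, so $\mu=\mu_1=1/m$.

The weight $1-\mu_1+\mu_2$ of $Yz_2$ is not a multiple of $1/m$. So $Yz_2$ is
divisible by $z_2$, and $Y$ is tangent to the plane $z_2=0$. There it is a nonrigid
symmetry of $\Im w=P^0$, which is holomorphically nondegenerate since $P^0\neq0$.
By Lemma \ref{key} with $n=1$, the real polynomial $P^0$ is a multiple of
$z_1\bar z_1^{\,m-1}$. Therefore $m=2$ and $P^0=\varepsilon|z_1|^2$ with
$\varepsilon\in\R\setminus\{0\}$.

Now $R$ has weight zero, so on the plane it equals
$\alpha z_1\p_{z_1}+\beta z_1^2\p_w$. By Lemma \ref{nonzero} with $n=1$ and
\eqref{rigid}, the polynomial $\beta z_1^2-2i\alpha\varepsilon|z_1|^2$ is real and
nonzero. Hence $\alpha\in i\R\setminus\{0\}$.

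The rigid field $X'=[X,R]\in\g$ has weight $-\frac12$. So $X'z_2=0$ and $X'z_1$ is
a constant, which restriction to the plane shows to be $\alpha c$. Thus
$X'P=\alpha XP$. Both $\Re XP$ and $\Re(\alpha XP)$ are pluriharmonic, hence so is
$XP$. Since each of its monomials contains some $\bar z_j$, it is antiholomorphic.
\end{proof}

\section{Proofs of Theorems \ref{hom} and \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Take $Y$ and $X$ as in Section 3, and put $a=Xw$. The polynomial $X\rho=a-2iXP$ is
real, nonzero and of positive weight. By Lemma \ref{all}, $-2iXP=\bar a\neq0$, and
\eqref{basic} becomes
\begin{equation}\label{last}
(Y-a)\rho+(\bar Y-\bar a)\rho=0 .
\end{equation}
Apply Lemma \ref{split} to $A=X-a\,\p_w$.

In case (a) we have $a=bs$ with $b\in\C\setminus\{0\}$, and $Q\ne0$ by holomorphic
nondegeneracy. As $s$ has weight $\frac12=\nu$, the part of $Yt$ that is linear in
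$s$ is $\gamma st$ for some $\gamma\in\C$. The second summand of \eqref{last} has
no monomial divisible by $st$. The monomials $st^j\bar t^k$ with $j,k\ge1$
therefore give
$$\gamma\,tQ_t=bQ .$$
So only one power of $t$ occurs in $Q$. Being real, $Q$ is a multiple of some
$|t|^{2l}$. Rescaling $t$, and changing the sign of $w$ if necessary, gives
\eqref{B}.

In case (b), add a multiple of $t$ to $s$ to remove $t\bar t^{\,l}$ and
$t^l\bar t$ from $Q$. Suppose that a term $qt^j\bar t^{\,l+1-j}$ with $q\neq0$ and
$1<j<l$ remains. This term is $P_{j\mu}$, while $P_{l\mu}=\frac12t^l\bar s$. The
second summand of \eqref{last} has holomorphic weights at most $1=\mu+\nu$, so
$(Y-a)P_p=0$ for $p>\mu$. Taking $p=j\mu$ and $p=l\mu$, we find
$$j\,Yt=at=l\,Yt,$$
which contradicts $a\ne0$. Hence $Q=0$, and we have \eqref{A}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hom}]
The weights $\mu_1=\mu_2=1/d$ satisfy \eqref{multi}. Let $0\ne Y\in\g_{1-1/d}$.
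Then $Y\rho$ has weight less than $2$, and all its holomorphic weights are at
least $1$. It cannot be real and nonzero, so $Y$ is not rigid. The preceding proof
applies, and $d>2$ excludes case (a).
\end{proof}

\begin{Rem}\label{converse}
Both families do have $\g_n\neq0$. In each, $L=z_1\p_{z_1}+\frac1lz_2\p_{z_2}$
satisfies $LP=P$. Given $c\in\C$, define the holomorphic polynomial $a$ by
$\bar a=-2icP_{z_1}$, and let $Y=cw\,\p_{z_1}+a(L+w\p_w)$. Then
$Y\rho=\bar aw+a\bar w+a\rho$, so $(Y+\bar Y)\rho=(a+\bar a)\rho$.
\end{Rem}

\section{Dimension of $\aut(M_H,0)$}

Assume now that $M_H$ is Levi degenerate at $0$, so that $\mu_2<\frac12$. Call $P$
\emph{balanced} if $LP=P$ for some holomorphic field $L$ of weight zero on $\C^2$.
In this section we use the following results of \cite{KMZ}; see also
\cite[Section 2]{KLM}. The algebra $\g$ is the sum of its components of weights in
$[-1,1]$. The component $\g_1$ is spanned by $w(L+w\p_w)$ if $P$ is balanced, and
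is zero otherwise.

Let $\rr=\rr(P)$ be the real Lie algebra of polynomial holomorphic fields $A$ in
the variables $z$ for which $\Re AP$ is pluriharmonic. It is the rigid part of $\g$
modulo $\R W$. Elements of $\g$ of weight at most zero are rigid up to a real
multiple of the Euler field, so
\begin{equation}\label{count}
\dim\g=2+\dim\rr+\dim\g_n+\dim\g_1 .
\end{equation}
Split $\rr=\rr_-\oplus\rr_0\oplus\rr_+$ by the sign of the weight. For
$A\in\rr_0\oplus\rr_+$ the polynomial $AP$ has no pluriharmonic terms, so
$\Re AP=0$.

Write $P=\sum f_\alpha(z)\bar z^\alpha$, and let $V$ be the complex span of the
$f_\alpha$. No nonzero field kills $V$. The coefficients of $\bar z^\alpha$ in
$\Re AP$ show that
\begin{equation}\label{V}
AV\subset V\oplus\C\qquad(A\in\rr).
\end{equation}
In particular, $\rr_+$ kills the elements of $V$ of maximal weight.

The same definitions apply to a nonzero real homogeneous polynomial $Q(t,\bar t)$
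of degree $k$ without harmonic terms. In one variable, \eqref{V} gives $\rr_+=0$.
A nonzero field $\gamma t\p_t$ lies in $\rr(Q)$ exactly when $\gamma\in i\R$ and
$Q=q|t|^k$. The field $\delta\p_t$ lies in it exactly when $Q_{t\bar t}$ is
constant in the real direction $\delta$. Hence
\begin{equation}\label{one}
\dim\rr(Q)=3\ \text{ if }k=2,\qquad \dim\rr(Q)\le1\ \text{ if }k\geq3 .
\end{equation}

We return to $\C^3$. The second assertion of the next lemma is due to \cite{KM1}.

\begin{Lem}\label{plus}
$\rr_0\cap i\rr_0=0$ and $\dim\rr_+\le1$.
\end{Lem}

\begin{proof}
Suppose that $A\ne0$ and $gA$ lie in $\rr_0\oplus\rr_+$, with $g$ rational in $z$.
Then $AP\ne0$ and $gAP$ are both imaginary, so $g$ is a real constant. This gives
the first claim. It also gives the second, since fields on $\C^2$ that kill a
common nonconstant polynomial are proportional.
\end{proof}

\begin{Lem}\label{minus}
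$\dim\rr_-+\dim\rr_0\le4$.
\end{Lem}

\begin{proof}
First let $\mu_1=\mu_2$. Then $\rr_-$ is a real subspace of $\C^2$, preserved by
$\rr_0\subset\mathfrak{gl}_2(\C)$. Lemma \ref{plus} gives $\dim\rr_0\le4$, which
suffices if $\rr_-=0$. If $\dim\rr_-=1$, then $\rr_0$ is triangular, and the same
lemma gives $\dim\rr_0\le3$.

If $\rr_-$ contains a complex line, then $P$ is as in Lemma \ref{split}(b), with
$l\ge2$. The monomial $\bar st^{l-1}$ in $\Re AP$ shows that $\rr_-=\C\p_s$. So an
element of $\rr_0$ has the form $(\alpha s+\beta t)\p_s+\gamma t\p_t$. It is
determined by $\gamma$, because $(\alpha s+\beta t)\bar t^{\,l}$ is imaginary only
if it is zero. Thus $\dim\rr_0\le2$.

Otherwise we may take $\rr_-=\R^2$. Then $\rr_0$ is a subalgebra of
$\mathfrak{gl}_2(\R)$ not containing the identity. If $\dim\rr_0\geq3$, it is
complementary to the centre, so it equals $\mathfrak{sl}_2(\R)$. Then $P$ is a
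multiple of a power of $\det(\Re z,\Im z)=\Im\bar z_1z_2$, and $V$ has pure weight
$\frac12$. By \eqref{V}, $\rr_-$ kills $V$, a contradiction.

Now let $\mu_1>\mu_2$, and put $\mathfrak s=\rr\cap\C\p_{z_1}$. A homogeneous
element of $\rr_-\oplus\rr_0$ has the form
$$A=(\alpha z_1+\beta z_2^k)\p_{z_1}+(\gamma z_2+\delta)\p_{z_2}.$$
By Lemma \ref{regular}, the map $A\mapsto(\alpha,\gamma,\delta)$ on
$\rr_-\oplus\rr_0$ has kernel $\mathfrak s$. For $A\in\rr_0$, restricting
$\Re AP=0$ to $z_2=0$ gives $\Re\alpha=0$. Also $\Re\gamma=0$. Otherwise, replacing
$z_1$ by $z_1+\beta z_2^k/(\alpha-k\gamma)$ makes $A$ diagonal, and $\Re AP=0$ then
forces $P$ to be independent of $z_2$.

This proves the bound if $\mathfrak s=0$. If $\dim\mathfrak s=1$, then
$[\rr_0,\mathfrak s]\subset\mathfrak s$ makes $\alpha$ real, hence zero, and the
bound follows again. If $\dim\mathfrak s=2$, Lemma \ref{split} lets us assume
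$P=\pm|z_1|^2+Q(z_2,\bar z_2)$. Setting $z_1=0$ in $\Re AP$ gives
$(\gamma z_2+\delta)\p_{z_2}\in\rr(Q)$, and \eqref{one} bounds the total by
$2+1+1$.
\end{proof}

\begin{Lem}\label{bal}
If $\g_n=0$ and $P$ is balanced, then $\dim\rr\le4$.
\end{Lem}

\begin{proof}
Let $A\in\rr$. The field $L$ is the identity on $V$, so \eqref{V} gives
$[A,L]f=(Af)(0)$ for $f\in V$. Hence $[A,L]=0$ if and only if $AP$ has no
antiholomorphic terms, that is, if and only if $\Re AP=0$. We know the latter for
$A\in\rr_0\oplus\rr_+$. If $A\in\rr_-$ is homogeneous, lift it to a homogeneous
$A+a\,\p_w\in\g$. The bracket of the lift with $w(L+w\p_w)$ has weight in $(0,1)$,
so it is rigid. Its $z$-part is $aL+w[A,L]$, so $[A,L]=0$. Thus both conditions
hold on all of $\rr$.

Near a point where $P\ne0$, choose coordinates $(\sigma,\tau)$ with $L=\p_\sigma$.
Then $P=\pm\exp(\sigma+\bar\sigma+\varphi(\tau,\bar\tau))$. If $\varphi$ were
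harmonic, $V$ would be one-dimensional and some nonzero field would kill it. So we
may assume $\varphi_{\tau\bar\tau}\neq0$. Each $A\in\rr$ has the form
$f(\tau)\p_\sigma+g(\tau)\p_\tau$ with $\Re(f+g\varphi_\tau)=0$. Consequently
$\Re(g\p_\tau)$ is a Killing field of the metric
$|\varphi_{\tau\bar\tau}|\,|d\tau|^2$. The Killing fields of a connected surface
form a space of dimension at most three. If $g=0$, then $f$ is an imaginary
constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
If $\g_n=0$, the three lemmas give $\dim\rr+\dim\g_1\le5$, so $\dim\g\le7$.
Otherwise Theorem \ref{main} applies, with $l\ge2$. For \eqref{A}, $\rr$ contains
$$c\,\p_{z_1},\qquad l\gamma z_1\p_{z_1}-\bar\gamma z_2\p_{z_2},\qquad
iz_2^l\p_{z_1}\qquad(c,\gamma\in\C).$$
For \eqref{B}, it contains $c\,\p_{z_1}$, $iz_1\p_{z_1}$ and $iz_2\p_{z_2}$, and
$\rr_+=0$ because $V$ has pure weight. By Lemmas \ref{plus} and \ref{minus},
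$\dim\rr$ is $5$ and $4$ respectively, and $\rr_-=\C\p_{z_1}$. Bracketing with $W$
embeds $\g_n$ in $\rr_-$, so Remark \ref{converse} gives $\dim\g_n=2$ and
$\dim\g_1=1$. Now \eqref{count} yields $10$ and $9$.

It remains to realize the values $2,\dots,7$; the examples follow those of
\cite{KM2}. The polynomial $(|z_1|^2+|z_2|^2)^2$ is balanced and has
$\rr\supset\mathfrak u(2)$. It has $\rr_-=0$ by \eqref{V}, hence $\g_n=0$. So it
gives dimension $7$.

Let $T_k$ be $(\Re t)^k$ with its harmonic terms removed, and let
$G_k=\Re t^{k-1}\bar t$. The criteria preceding \eqref{one} give $\dim\rr(T_k)=1$
for $k\geq3$ and $\rr(G_k)=0$ for $k\ge4$. Take
$P=p(z_1,\bar z_1)+q(z_2,\bar z_2)$, of multitype $(\deg p,\deg q)$, where $(p,q)$
is one of
$$(G_4,G_5),\quad(T_3,G_4),\quad(T_3,T_4),\quad(|t|^2,G_5),\quad(|t|^2,T_3).$$
Here $V$ contains two different powers of $z_2$, so $P$ is not balanced. Thus
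$\g_1=0$, and $\g_n=0$ by Theorem \ref{main} and Remark \ref{converse}.

We claim that $\rr(P)=\rr(p)\oplus\rr(q)$. As the degrees are coprime, no field
$z_2^k\p_{z_1}$ has weight $0$ or $-\mu_2$. So in weights at most zero the claim
follows from Lemma \ref{regular}. A field in $\rr_+$ kills a power of one variable,
say $z_1$, so it equals $g\,\p_{z_2}$. Then $gq_{z_2}$ is imaginary and holomorphic
in $z_1$, so $g$ does not depend on $z_1$. This proves the claim, and
\eqref{count} gives the dimensions $2,3,4,5,6$.
\end{proof}

\end{document}
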